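# Existence of mixed-amplitude chimeras in diffusively coupled van der Pol oscillators, with and without forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a mixed-amplitude chimera, one part of a homogeneous medium performs coherent large-amplitude or mixed-mode oscillations, while the rest performs decoherent small-amplitude oscillations of much higher frequency. Kaper and Vo found such states in simulations of the forced van der Pol equation with diffusion. We prove that they exist, for all time and for open sets of initial data, with arbitrarily large ratios of amplitudes and frequencies. The first theorem covers the forced equation on uniform, weakly coupled chains of any length and on planar domains made of chambers and necks. The coherent set and the mixed-mode signature $1^s$ are arbitrary, and the topological entropy grows at least linearly with the size of the decoherent set. The second theorem removes the forcing. It gives mixed-amplitude chimeras in the autonomous two-component PDE on a planar domain, for any positive diffusivities, although the kinetics have just one periodic orbit. Thus the minimal number of kinetic variables is two, where three had been expected. The continuum equation on an interval remains open.

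> Identical oscillators can split into a group that fires large, slow spikes in unison and a group that oscillates rapidly, weakly, and out of step. Simulations cannot show that such a split lasts forever. This article gives a proof, based on one observation. Near a canard, the size of an oscillator's next loop is set by a weighted average of the input it receives while it passes the fold. The sign of that average selects a small or a large loop, and its logarithm sets the duration.

## I. Introduction

Chimeras are states of identical oscillators in which coherence and decoherence coexist [1]. They have been observed with purely local coupling, on lattices and in continuous media [2]. Kaper and Vo [3] reported a new kind in the forced van der Pol PDE. There, decoherent small-amplitude oscillations (SAOs) coexist with coherent large-amplitude oscillations or mixed-mode oscillations (MMOs). Their evidence was numerical, supported by a local analysis of folded singularities. They asked what makes the MMOs recur at fixed places and times. They also expected that coherent MMOs and decoherent SAOs can coexist only if the kinetics have at least three variables, counting the forcing phase.

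The closest later work concerns pairs of oscillators. Following the minimal chimeras of Ref. [4], Awal, Epstein, Kaper, and Vo [5] identified the folded singularities behind SAO–MMO rhythms in pairs of van der Pol, Lengyel–Epstein, and Koper oscillators. Strongly coupled pairs are analyzed in Ref. [6]. Earlier, Rotstein *et al.* [7] used canards to explain the localization of amplitudes under global coupling. Existence theorems are known for weak chimeras of phase oscillators [8], which have no amplitudes. To our knowledge, none has been given for mixed-amplitude chimeras in a long chain or in a PDE.

This article gives two such theorems. Several of the ideas that we use are known:

- canards and the time spent along them [9,10], and their splitting under forcing [11];
- chaos generated by canards [12], also under very weak forcing [13];
- return maps with logarithmic singularities, as near forced homoclinic loops [14];
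- continuation of patterns from uncoupled multistable units [15];
- reduction of PDEs on dumbbell domains to ODEs [16].

The new steps are a passage law valid for arbitrary bounded inputs, a double resonance at which chaotic SAOs and locked MMOs coexist, and a construction in which the SAO region replaces the external forcing.

Section II states the theorems, and Section III derives the passage law. Section IV treats the forced chain, Section V passes to the PDE, and Section VI treats the unforced PDE. Sections VII and VIII give conclusions and open questions. One lemma is proved in the Appendix.

## II. Mixed-amplitude chimeras in the van der Pol chain and PDE

Let $f(u)=u^2+\frac13u^3$. The equation of Ref. [3] is

$$
u_t=v-f(u)+D_u\Delta u,\qquad v_t=\varepsilon(a-u+b\cos\varepsilon\omega t)+D_v\Delta v, \tag{1}
$$

with zero-flux boundary conditions. We also consider networks with masses $M_j>0$, symmetric conductances $\kappa_{jk}\ge0$, and $\rho=D_u/D_v$:

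$$
\begin{aligned}
\dot u_j&=v_j-f(u_j)+\frac{\rho}{M_j}\sum_k\kappa_{jk}(u_k-u_j),\\
\dot v_j&=\varepsilon(a-u_j+b\cos\varepsilon\omega t)+\frac1{M_j}\sum_k\kappa_{jk}(v_k-v_j).
\end{aligned} \tag{2}
$$

The *uniform chain* has $M_j=1$ and nearest-neighbor conductance $\widetilde D_v$, with $\widetilde D_u=\rho\widetilde D_v$. It is the finite-difference form of (1) on an interval, with $\widetilde D_{u,v}=D_{u,v}/(\Delta x)^2$.

A *chamber domain* is a polygon made of squares $\Omega_j$ joined by thin rectangular necks. The *trace* $(u_j,v_j)$ of a solution of (1) is an average over $\Omega_j$, defined in Sec. V. In both theorems, the domain can be chosen so that the root-mean-square distance between the solution and its trace on each square is as small as we please, for all $t\ge0$.

A *passage* is a time at which $u_j$ decreases through the canard value $a_*=O(\varepsilon)$, up to an exponentially small adjustment made in Sec. III. A *loop* is the motion between successive passages. Given $\eta\in(0,\frac12)$, a loop is *small* if $|u_j|\le\eta$ throughout, and *large* if $u_j$ covers $[-2.9,0.9]$. An MMO has *signature* $1^s$ if it forever repeats one large loop followed by $s$ small loops.

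**Theorem 1 (forced equation).** *Fix $\eta$ and integers $s\ge1$, $m\ge2$. Let $q$ be sufficiently large and coprime to $m$. For all sufficiently small $\varepsilon$ there are $a$ and $b,\omega,\delta>0$ with the following property. Put $P=2\pi/(\varepsilon\omega)$ and $P_S=mP/q$.*

*Take a uniform chain of any length $N$ with $0<\widetilde D_u,\widetilde D_v\le\delta$. Partition its sites arbitrarily into sets $\mathcal C$ and $\mathcal S$, and give each $j\in\mathcal S$ any label $k_j\in\{0,\dots,m-1\}$. Then there is a nonempty bounded open set $\mathcal U$ whose closure is mapped into $\mathcal U$ by the time-$mP$ map $\Pi$, and the following hold.*

1. *For every solution starting in $\mathcal U$, each site of $\mathcal C$ performs a $1^s$ MMO with one large loop per forcing period. Moreover, $|u_i-u_j|+|v_i-v_j|\le\eta$ for all $i,j\in\mathcal C$ and $t\ge0$.*
2. *For every such solution, each site $j\in\mathcal S$ performs only small loops. Its successive passages lie within $\eta P_S$ of the successive times $t^++(l+k_j/m)P_S$, $l\in\mathbb Z$, where $t^+$ is independent of $j$.*
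3. *On the attractor $\bigcap_{n\ge0}\overline{\Pi^n\mathcal U}$, the map $\Pi$ has topological entropy at least $\frac12|\mathcal S|\ln2$.*

*For any $D_u,D_v>0$, the same conclusions hold for the traces of (1) on a suitable row of $N$ equal squares joined by equal necks, with $\mathcal U\subset H^1\times H^1$.*

The amplitude ratio exceeds $1/\eta$, and the SAOs are $q/m$ times as frequent as the large loops. The set $\mathcal S$ is decoherent in two senses: its phases form an arbitrary sequence in space, and its sites carry independent symbolic dynamics in time. For small $\eta$, the theorem gives $(m+1)^N$ distinct attractors at one parameter value.

**Theorem 2 (unforced equation).** *Let $b=0$. Fix $\eta$, numbers $D_u,D_v,M_0>0$, and integers $s,n\ge1$. For all sufficiently small $\varepsilon$ there are a value of $a$, a simply connected chamber domain, and a nonempty open set of data in $H^1\times H^1$ with the following properties. Squares $\Omega_0,\dots,\Omega_n$, with areas in the ratio $M_0:1:\dots:1$, fill all but a fraction $\eta$ of the domain. For every solution of (1) with these data:*

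1. *The trace on $\Omega_0$ is a $1^s$ MMO.*
2. *The traces on $\Omega_1,\dots,\Omega_n$ perform only small loops. Each loop lasts less than $\eta$ times the interval between large loops on $\Omega_0$.*
3. *The loop durations on $\Omega_1,\dots,\Omega_n$ lie in pairwise disjoint compact intervals. Hence any two of these squares drift apart in phase at a linear rate.*

*At this value of $a$, the kinetics have exactly one periodic orbit, and it is a large loop.*

## III. Canard passages as the mechanism that selects the amplitude

All limits are taken as $\varepsilon\to0$ along arbitrary sequences of the other data. Hence the estimates are uniform in those data. We write "e.s." for $O(e^{-\gamma/\varepsilon})$ with some $\gamma>0$. A positive quantity $\zeta$ has *exponent* $c$ if $-\varepsilon\ln\zeta\to c$.

### A. Coordinates along the canard

We need the classical canard [9] in the following form.

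**Lemma 1.** *There are $a_*\in(-2\varepsilon,0)$ and a smooth function $r(u)=1/(2+u)+O(\sqrt\varepsilon)$ on $[-1,2]$ such that $\Phi=f-\varepsilon r$ satisfies $\Phi'r=u-a_*$. Moreover, $\Phi'=f'+O(\sqrt\varepsilon)$ and $\Phi''=O(\varepsilon^{-1/2})$.*

*Proof.* Put $r=r_0+z$, with $r_0=1/(2+u)$. The equation $\Phi'r=u-a$ becomes

$$\varepsilon rz'=f'z+(a+\varepsilon rr_0^2).$$

For $a\in[-2\varepsilon,0]$, integrate toward $u=0$ from $z(-1)=0$ and from $z(2)=0$. Since $f'(u)/u\ge1$, both directions are contracting, and variation of constants gives $z=O(\sqrt\varepsilon)$. The bracket is positive for $a=0$ and negative for $a=-2\varepsilon$. In each of these cases, the left solution minus the right solution at $u=0$ has the sign of the bracket. So the two solutions match for some $a_*$. The last claims follow from $\Phi'=(u-a_*)/r$ and $r'=(f'-\Phi')/\varepsilon$. ∎

Consider one oscillator with measurable inputs $g_1,g_2$, bounded independently of $\varepsilon$:

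$$
\dot u=v-f(u)+\varepsilon\beta g_1(t),\qquad \dot v=\varepsilon\big(a_*-u+\beta g_2(t)\big). \tag{3}
$$

A solution with $g_1=g_2=0$ is called *free*. For $u\in[-1,2]$, the variable $p=v-\Phi(u)$ transforms (3) exactly into

$$
\dot u=-\varepsilon r(u)+p+\varepsilon\beta g_1,\qquad
\dot p=-\Phi'(u)\,p+\varepsilon\beta\big(g_2-\Phi'(u)g_1\big). \tag{4}
$$

We also need to compare a solution with a bounded free solution $(\tilde u,\tilde v)$. Put $\mathcal N^2=(u-\tilde u)^2+(v-\tilde v)^2/\varepsilon$. The cross terms in its derivative cancel. Hence, while $\mathcal N\le1$,

$$
\dot{\mathcal N}\le\max\{-f'(\tilde u),0\}\,\mathcal N+C\mathcal N^2+C\beta\,(|g_1|+|g_2|). \tag{5}
$$

### B. Small and large loops

For $0<v<4/3$, let $h_-(v)<h_0(v)<h_+(v)$ be the roots of $f(u)=v$. On each branch, the reduced flow in the slow time $\varepsilon t$ is $v'=-h(v)$. Since $f'(h)/h=2+h$, the expansion along $h_0$ and the contraction along $h_+$ are measured by

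$$I_0(v)=\int_0^v(2+h_0)\,dv',\qquad I_+(v)=\int_0^v(2+h_+)\,dv'>I_0(v).$$

For $0<c<I_0(1/10)$, define $v_c$ by $I_0(v_c)=c$. Two singular loops leave the origin along $h_0$ and jump at $v=v_c$.

- The $+$ loop jumps to $h_+$ and descends to the origin. It is small when $c$ is small.
- The $-$ loop jumps to $h_-$, climbs to $v=4/3$, jumps to $h_+$, and descends. It is large.

Their slow durations are

$$
T_+(c)=\int_0^{v_c}\Big(\frac1{h_+}-\frac1{h_0}\Big)dv,\qquad
T_-(c)=T_+(c)+\int_{v_c}^{4/3}\Big(\frac1{h_+}-\frac1{h_-}\Big)dv .
$$

Therefore

$$
K_\pm:=T_\pm'(c)=\frac{1/h_\pm-1/h_0}{2+h_0}\bigg|_{v=v_c},\qquad 0<K_-<K_+ .
$$

As $c\to0$, we have $T_+\to0$ and $T_-\to3$. It follows that $T_-/T_+$ is strictly decreasing in $c$ and tends to infinity as $c\to0$.

Let $U(t)$ solve $\dot U=-\varepsilon r(U)$ with $U(0)=a_*$, so that $(U,\Phi(U))$ is the canard. For a small fixed $\ell>0$, put

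$$L=\ell/\varepsilon,\qquad W(t)=\exp\int_0^t\Phi'(U)\,dt',\qquad Z=\int_{-L}^LW\,dt .$$

Since $\Phi'(U(t))$ is comparable to $-\varepsilon t$, the weight $W$ lies between two Gaussians with widths of order $\varepsilon^{-1/2}$. In particular, $Z$ is of order $\varepsilon^{-1/2}$.

Let $v_{\rm in}$ and $v_{\rm out}$ be the limits of $\Phi(U(-L))$ and $\Phi(U(L))$. Then $W(L)$ has exponent $c_0=I_0(v_{\rm out})>0$. We always take $\ell$ sufficiently small, depending on $c$. In particular,

$$c_0<c<I_+(v_c)-I_+(v_{\rm in}). \tag{6}$$

One $\ell$ serves for small neighborhoods of finitely many values of $c$.

The *free $\pm$ loop with splitting* $\zeta>0$ follows the canard for $|t|\le L$. It continues as the free solution with $u=U(L)$ and $p=\pm\varepsilon Z\zeta/W(L)$ at $t=L$. Let $\mathcal T_\pm(\zeta)-L$ be the time at which it returns to $u=U(-L)$ along the branch $h_+$.

**Lemma 2.** *Let $\zeta$ and $\zeta'$ have exponent $c$.*

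*(a) The free loops converge to the singular loops as sets. In slow time, $v$ converges uniformly and $u$ converges away from the jumps. The functions $\mathcal T_\pm$ are continuous, and $\varepsilon\mathcal T_\pm(\zeta)\to T_\pm(c)$.*

*(b) If $\ln(\zeta'/\zeta)$ is bounded, then $\mathcal T_\pm(\zeta')-\mathcal T_\pm(\zeta)=-K_\pm\ln(\zeta'/\zeta)+o(1)$.*

*(c) If $\zeta'/\zeta\to1$, then the two loops of the same sign differ by $o(1)$, uniformly in $t$.*

The proof is in the Appendix.

### C. The passage law

From now on, a solution of (3) has a *passage at $t_0$* if $u=U(-L)$ and $|p|\le\beta$ at the *entry time* $t_0-L$. Define

$$
\sigma=\frac1Z\int_{-L}^LW(t)\big[g_2(t_0+t)-\Phi'(U(t))\,g_1(t_0+t)\big]\,dt. \tag{7}
$$

Since $\int|\dot W|\,dt\le2$, the input $g_1$ contributes only $O(\sqrt\varepsilon\,\sup|g_1|)$ to $\sigma$.

**Lemma 3 (passage law).** *Let $\beta$ have exponent $c$, and let a solution have a passage at $t_0$. For $|t-t_0|\le L$, it is e.s. close to the canard shifted by $t_0$. Suppose also that $|\sigma|\ge\varepsilon^2$, and let $\pm$ be the sign of $\sigma$. Then the solution follows the shifted free $\pm$ loop with splitting $\beta|\sigma|$ to within $o(1)$. Its next passage occurs at*

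$$t_1=t_0+\mathcal T_\pm(\beta|\sigma|)+o(1),$$

*and $|p|\le\beta/2$ at the entry time $t_1-L$.*

*Proof.* Take $t_0=0$. While $|t|\le L$ and $|u-U|\le\ell$, we have $|\Phi'(u)|\le C\ell$. So $p=O(\beta e^{2C\ell^2/\varepsilon})$, which is e.s. for small $\ell$. By (4), the coordinate $-\int_{a_*}^u du'/(\varepsilon r)$ then grows at the rate $1+\text{e.s.}$ Hence $u-U$ is e.s. on all of $[-L,L]$.

By the bound on $\Phi''$, the equation for $p$ has the integrating factor $W(1+\text{e.s.})$. Since $W(-L)$ is e.s.,

$$p(L)=\frac{\varepsilon Z\beta}{W(L)}\,(\sigma+\text{e.s.}).$$

Thus, at a time e.s. close to $L$, the solution is at the starting point of a free loop with splitting $\beta|\sigma|(1+o(1))$. This splitting has exponent $c$.

Along the rest of that loop, Lemma 2(a) gives $\varepsilon\int\max\{-f'(\tilde u),0\}\,dt\to c-c_0$. By (5),

$$\mathcal N\le\beta e^{(c-c_0+o(1))/\varepsilon}=e^{-(c_0-o(1))/\varepsilon}.$$

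So the inputs that act after the passage have an e.s. effect.

On the final descent along $h_+$, the coefficient $\Phi'(u)$ is bounded below by a positive constant. By (4) and (6), at the end of the descent,

$$|p|\le e^{-(I_+(v_c)-I_+(v_{\rm in})-o(1))/\varepsilon}+C\varepsilon\beta\le\beta/2 .$$

Both solutions cross $u=U(-L)$ with velocity $-\varepsilon r+\text{e.s.}$, so their crossing times are e.s. close. Lemma 2(b,c) removes the factor $1+o(1)$ from the splitting. ∎

**Remark.** We apply Lemma 3 to networks by treating the coupling as an input. To avoid circularity, we first truncate the variables in the coupling terms to the ranges in which they are claimed to stay. The conclusions then show that the truncation is never active. Every loop above satisfies $|u|,|v|\le3+o(1)$, so the default range is $[-4,4]$.

## IV. A double resonance underlies the coherent MMOs and chaotic SAOs

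Here we prove Theorem 1 for the chain.

### A. Return maps

For large $q$ there is a unique $c$ with $T_-(c)/T_+(c)=q/m-s$. It tends to zero as $q\to\infty$, so we may assume that $|u|<\eta/2$ on the $+$ loop. Define $\omega_0$ by

$$\frac{2\pi}{\omega_0}=T_-+sT_+=\frac qm\,T_+ . \tag{8}$$

Let $\beta$ have exponent $c$, and let $\omega\to\omega_0$. Both will be tuned below. Put

$$w=\frac{\pi}{2q},\qquad b=\beta,\qquad a=a_*+\beta\cos w,\qquad \delta=\frac{\varepsilon^3\beta}{32}.$$

We call an additive term in either equation *admissible* if its size is at most $\varepsilon^3\beta$. The coupling terms are at most half this size. It therefore suffices to study one forced oscillator with arbitrary admissible terms.

This oscillator has the form (3), with $g_1=O(\varepsilon^2)$ and $g_2=\cos w+\cos\varepsilon\omega t+O(\varepsilon^2)$. By (7), $\sigma=\Sigma(t_0)+O(\varepsilon^2)$, where

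$$\Sigma(t)=\cos w+A\cos(\varepsilon\omega t+\vartheta),\qquad Ae^{i\vartheta}=\frac1Z\int_{-L}^LWe^{i\varepsilon\omega t}\,dt\to1 .$$

In the limit, $\Sigma\le0$ exactly when the forcing phase lies in the *window* $[\pi-w,\pi+w]$. Let $t^\pm$ be the zeros of $\Sigma$ with $\varepsilon\omega t^\pm\to\pi\pm w$. A passage at $t^\pm+K_\pm y$, with $y$ in a compact subset of $(0,\infty)$, has

$$\sigma=\pm\varepsilon\big(\omega_0K_\pm y\sin w+o(1)\big).$$

A passage at $t^++K_+y$ thus starts a small loop. By (8), the next $q-1$ passages have limiting phases $\pi+w+2\pi im/q$, for $i=1,\dots,q-1$. Since $\gcd(m,q)=1$ and $2w<2\pi/q$, they all miss the window and start small loops.

A passage at $t^-+K_-y$ starts a large loop. The next $s$ passages have limiting phases $\pi-w-2\pi im/q$, for $i=s,\dots,1$. These also miss the window, since $s<q$.

At every intermediate passage, $\sigma$ has a positive limit that is independent of $y$. Write the passage that ends the cycle as $t^++mP+K_+y'$ in the first case, and as $t^-+P+K_-y'$ in the second. Lemmas 2 and 3 give, respectively,

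$$
\begin{aligned}
K_+y'&=K_+(y-\ln y)+\big[\mathcal T_+(\varepsilon\beta)+(q-1)\mathcal T_+(\beta)-mP\big]-C_++o(1),\\
K_-y'&=K_-(y-\ln y)+\big[\mathcal T_-(\varepsilon\beta)+s\,\mathcal T_+(\beta)-P\big]-C_-+o(1).
\end{aligned}
$$

The constants $C_\pm$ collect the logarithms of $\omega_0K_\pm\sin w$ and of the intermediate limits of $\sigma$. They depend only on $m,q,s$.

We require the first bracket to equal $C_+-0.999K_+$ and the second to equal $C_-$. The second condition defines $P$ in terms of $\beta$. Insert this into the first condition, put $\beta=e^{-c'/\varepsilon}$, and multiply by $\varepsilon$. The difference between its two sides tends to

$$qT_+(c')-m\big(T_-(c')+sT_+(c')\big),$$

which changes sign at $c'=c$. The intermediate value theorem gives a solution $\beta$ with exponent $c$, and then $\omega\to\omega_0$. With this choice,

$$
y'=F_\pm(y)+o(1),\qquad F_+(y)=y-\ln y-0.999,\qquad F_-(y)=y-\ln y. \tag{9}
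$$

### B. Trapping and coherence

The map $F_+$ is convex, with minimum $F_+(1)=0.001$. Also $F_+(0.0005)<7$ and $F_+(8)<5$. So for small $\varepsilon$, (9) maps $J_+=[0.0005,8]$ into its interior.

Next, $F_-(y)=1+O((y-1)^2)$. So (9) maps $J_-=[1-\eta',1+\eta']$ into its interior, provided that $\eta'\to0$ slowly enough as $\varepsilon\to0$.

Both cycles therefore repeat forever, whatever the admissible terms are. For two solutions trapped in $J_-$, corresponding passage times differ by $o(1)$, and corresponding splittings have ratio $1+o(1)$. By Lemmas 2(c) and 3, the solutions differ by $o(1)$ for all time. This gives the first conclusion of Theorem 1.

For a solution trapped in $J_+$, each loop lasts $P_S(1+o(1))$, and every $q$th passage is within $O(1)$ of $t^++mP\mathbb Z$. Shifting the solution by $-iP=-(iq/m)P_S$, for $i=1,\dots,m$, produces every label, because $\gcd(m,q)=1$. This gives the second conclusion.

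It remains to construct $\mathcal U$. For site $j$, take the sign and shift $i$ that it requires, with $i=1$ on $\mathcal C$. Consider the entry conditions

$$t=t^\pm-iP+K_\pm y-L<0,\qquad u=U(-L),\qquad y\in J_\pm,\qquad |p|\le\beta .$$

Let $\widehat{\mathcal B}_j$ be the set of states reached from these at $t=0$ under admissible terms. Define $\mathcal B_j$ in the same way, with $y$ interior to $J_\pm$ and $|p|<\beta$.

The set $\mathcal B_j$ is open, since the entry line is crossed transversally. The set $\widehat{\mathcal B}_j$ is compact, by the Arzelà–Ascoli theorem and weak-$*$ compactness of the admissible terms. About one period $mP$ after its entry, a solution meets the strict entry conditions shifted by $mP$. Hence $\widehat{\mathcal B}_j$ is carried into $\mathcal B_j$ in time $mP$. We take $\mathcal U=\prod_j\mathcal B_j$. No estimate has depended on $N$.

### C. Entropy

Let $Q_0=[0.3,0.8]$ and $Q_1=[1.2,2.4]$. Direct evaluation gives

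$$F_+(0.8),\,F_+(1.2)<0.025,\qquad 0.5<F_+(0.3),\,F_+(2.4)<1,$$

as well as $F_+(0.025)>2.7$ and $F_+(0.5)<0.2$. So $F_+^2$ is monotone on each $Q_\alpha$ and has continuous inverse branches $G_\alpha:[0.2,2.7]\to Q_\alpha$.

Fix initial data in $\mathcal B_j$ for $j\in\mathcal C$. For $z\in[0.3,2.4]^{\mathcal S}$, start each $j\in\mathcal S$ at the state reached without admissible terms from $y=z_j$, $p=0$. Let $Y_{j,n}(z)$ be its value of $y$ after $2n$ cycles in the coupled chain. By trapping, these functions are defined and continuous for all $n$. They satisfy

$$Y_{j,0}=z_j,\qquad Y_{j,n+1}=F_+^2(Y_{j,n})+d_{j,n}(z),\qquad |d_{j,n}|\le0.1 .$$

Choose any symbols $\alpha(j,n)\in\{0,1\}$ for $j\in\mathcal S$ and $0\le n<M$. With the convention $z_{j,M}=1$, the formula

$$z_{j,n}\mapsto G_{\alpha(j,n)}\big(z_{j,n+1}-d_{j,n}(z_{\cdot,0})\big)$$

defines a continuous self-map of the cube $[0.3,2.4]^{|\mathcal S|M}$. Brouwer's theorem gives a fixed point. At this point, induction on $n$ shows that $Y_{j,n}(z_{\cdot,0})=z_{j,n}\in Q_{\alpha(j,n)}$. Thus every array of symbols is realized.

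If two arrays differ at $(j,n)$ with $n\ge1$, the corresponding passage times differ by between $0.4K_+$ and $2.1K_+$. The values of $u_j$ there differ by at least a constant times $\varepsilon$. By Lipschitz dependence on initial data, the states at the preceding multiple of $mP$ are separated by an amount independent of $n$ and $M$.

So $\Pi$ has $2^{|\mathcal S|(M-1)}$ separated orbits of length $2M$. Its entropy on the compact set $\overline{\Pi\mathcal U}$ equals its entropy on the attractor. This gives the third conclusion. ∎

**Remark.** The proof needs only that $q/m-s$ is large and $\gcd(m,q)=1$. Since $\omega_0=2\pi(1-ms/q)/T_-$, varying $s$ and $q$ brings $\omega$ arbitrarily close to any number in $(0,2\pi/3)$. This includes the value $\omega=1$ used in Ref. [3].

## V. From networks to the PDE

Reductions of the following kind are due to Hale and Vegas and to Morita and Jimbo [16]. Our traps tolerate arbitrary small inputs, so an energy estimate is enough.

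Fix $\varepsilon$ and a network (2) whose graph is a path, with at most one extra leaf attached to each vertex. Place disjoint squares $\Omega_j$ of area $M_j$ in a row, with the leaves above it. Join linked squares by straight necks of length $l_{jk}$ and width $\kappa_{jk}l_{jk}/D$. We study (1) on this domain with $D_v=D$ and $D_u=\rho D$, as $D\to\infty$. A dilation of the domain then converts $D$ into any prescribed $D_v$.

Let $\chi_j$ equal 1 on $\Omega_j$, decrease linearly to 0 along the adjoining necks, and vanish elsewhere. Define the traces and the energy by

$$(u_j,v_j)=\frac{\int(u,v)\chi_j}{\int\chi_j},\qquad E=D\int\big(\rho|\nabla u|^2+|\nabla v|^2\big).$$

The reaction terms are locally Lipschitz from $H^1$ to $L^2$. So (1) is locally well posed in $H^1\times H^1$, and solutions continue while they remain bounded there. Uniformly bounded families of solutions are precompact at positive times [17].

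**Lemma 4.** *There is $E_0$ such that the following holds for large $D$. Suppose that $E(0)\le E_0$. As long as all $|u_j|,|v_j|\le4$, we have $E(t)<E_0$ for $t>0$, and the traces solve (2) up to additive terms $O(D^{-1/4})$. On each square, the solution is within $O(D^{-1/2})$ of its trace in $L^2$. Moreover, any traces in $[-4,4]$ are attained by data with $E<E_0$ that depend linearly on them.*

*Proof.* Suppose that $E\le2E_0$, and let $\bar u_j$ be the mean of $u$ on $\Omega_j$. The Poincaré, Sobolev, and trace inequalities on the fixed square give

$$\|u-\bar u_j\|_{L^6(\Omega_j)}+\|u-\bar u_j\|_{L^4(\partial\Omega_j)}=O(D^{-1/2}).$$

By Hölder's inequality, the mean of $u$ over the mouth of a neck is $\bar u_j+O(D^{-1/4})$.

When a neck is stretched to a fixed rectangle, the Dirichlet integral of $u$ on it becomes $O(1)$. So the normalized $L^6$ norm of $u$ on the neck is $O(1+\max_k|\bar u_k|)$. The necks have area $O(D^{-1})$, and it follows that $\bar u_j=u_j+O(D^{-1})$. The same estimates hold for $v$.

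Now test (1) with $\chi_j$. The reaction terms give $M_j$ times their values at $(u_j,v_j)$, up to $O(D^{-1/2})$. On the neck from $j$ to $k$, the term $-D\int\nabla v\cdot\nabla\chi_j$ is exactly $\kappa_{jk}$ times the difference of the two mouth means. It equals $\kappa_{jk}(v_k-v_j)+O(D^{-1/4})$, and likewise for $u$. This yields (2).

To close the estimate, write (1) as $X_t=-\mathcal AX+\mathcal F$, so that $E=\langle\mathcal AX,X\rangle$. In $L^2$ norms,

$$\dot E\le\|\mathcal F\|^2-\|\mathcal AX\|^2\le\|\mathcal F\|^2-E^2/\|X\|^2 .$$

Once $D$ is large in terms of $E_0$, the estimates above give $\|X\|,\|\mathcal F\|\le C_1$, with $C_1$ independent of $E_0$. If $E_0>C_1^2$, then $\dot E<0$ whenever $E_0\le E\le2E_0$.

Finally, a function $\sum_j\alpha_j\chi_j$ with bounded coefficients has energy bounded independently of $D$. Its traces are $(I+O(D^{-1}))\alpha$. We take $E_0$ large enough to include such data. ∎

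*Proof of Theorem 1 for the PDE.* Apply Lemma 4 to a uniform chain with the prescribed $\rho$ and with $\widetilde D_u,\widetilde D_v\le\delta$. Take $D$ so large that the additive terms are at most $\varepsilon^3\beta/2$. Let $\mathcal U$ consist of the data with $E<E_0$ and traces in $\prod_j\mathcal B_j$.

Until a trace leaves $[-4,4]$, each trace solves the forced ODE with admissible terms. By Sec. IV, none ever leaves. The arguments of Secs. IV B and IV C now apply, with the initial data supplied by Lemma 4. ∎

## VI. Chimeras with only two kinetic variables

We now prove Theorem 2. Each SAO square receives a tiny side chamber, or *pocket*, which stays on the branch $h_-$. The flux from the pocket keeps the square on the small side of the canard. One of these squares then drives $\Omega_0$, in place of the external forcing.

### A. The network

Choose a small $c$ such that $|u|<\eta/2$ on the $+$ loop and $T_-(c)/T_+(c)$ is irrational. Choose an integer $k>2/\eta$ so large that

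$$T:=\frac{T_-(c)+sT_+(c)}{k}<T_+(c).$$

Define $c_1<c$ by $T_+(c_1)=T$. Pick $c_1>c_2>\dots>c_n>0$, and put $\lambda_j=e^{-c_j/\varepsilon}$.

Take the path $0,1,\dots,n$, with masses $M_0,1,\dots,1$ and conductances $\varepsilon\beta M_0$. Attach to each $j\ge1$ a pocket $j'$, with mass $\lambda_j$ and conductance $4\varepsilon\lambda_j$. Put $a=a_*-\mu\beta$. The constant $\mu>0$ and the number $\beta$, of exponent $c$, are chosen below. We allow additive terms of size $\varepsilon^3\beta$ in every equation.

### B. The decoherent SAOs

Suppose that $|v_j|\le1/8$ for $j\ge1$. The pocket satisfies

$$\dot u_{j'}=v_{j'}-f(u_{j'})+O(\varepsilon),\qquad \dot v_{j'}=\varepsilon\big(-u_{j'}+4v_j-4v_{j'}+o(1)\big).$$

This vector field points into the rectangle $[-3,-2]\times[\frac13,1]$. Indeed, $f(-3)=0$ and $f(-2)=\frac43$. Up to $o(1)$, the last bracket is at least $\frac16$ on the lower edge and at most $-\frac12$ on the upper edge.

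Site $j\ge1$ then has the form (3), with $\lambda_j$ in place of $\beta$. Its input $g_1$ is bounded. Since $\beta/\lambda_j\to0$,

$$g_2=4(v_{j'}-v_j)+o(1),\qquad \tfrac56\le4(v_{j'}-v_j)\le\tfrac92 .$$

So $\sigma\in[\frac12,5]$ at every passage. By Lemmas 2 and 3, site $j$ performs only small loops, and $|v_j|\le v_{c_j}+o(1)<1/8$, as was supposed. Each loop lasts

$$\mathcal T_+(\lambda_j)+O(1)=\big(T_+(c_j)+o(1)\big)/\varepsilon . \tag{10}$$

The numbers $T_+(c_j)$ are distinct. This gives the third conclusion of Theorem 2.

### C. The coherent MMOs

Let $V(x)$ be the value of $v$ at slow time $x$ on the singular $+$ loop with exponent $c_1$, extended with period $T$. It rises from $V(0)=0$ to a single maximum and falls back to zero. At a bounded slow time $x$ from a passage of site 1, we have $v_1=V(x)+o(1)$.

Site 0 has the form (3), with $g_1$ bounded and $g_2=v_1-v_0-\mu+o(1)$. If it has a passage at phase $x$, then the concentration of $W$ gives

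$$\sigma=V(x)-\mu+o(1).$$

Modulo $T$, the set $\{V\le\mu\}$ is an interval $[x_-,x_+]$ that shrinks to $0$ as $\mu\to0$. Since $T_+(c)/T$ is irrational, we can fix $\mu$ so small that

$$V\big(x-iT_+(c)\big)>2\mu\qquad\text{for }x\in[x_-,x_+],\ 1\le i\le s .$$

Let $x$ lie in a compact subinterval of $(x_-,0)$. Site 0 then performs a large loop. Since $T_-(c)=kT-sT_+(c)$, its next $s$ passages have limiting phases $x-iT_+(c)$, for $i=s,\dots,1$. These start small loops.

Measure the phase $x'$ of the following passage from the passage of site 1 that comes $k$ loops later. Lemmas 2 and 3 and (10) give

$$x'=x+\varepsilon\big[\Xi(\beta)-H(x)+R\big],\qquad |R|\le C_2, \tag{11}$$

where

$$\Xi(\beta)=\mathcal T_-(\beta)+s\mathcal T_+(\beta)-k\mathcal T_+(\lambda_1),\qquad H(x)=K_-\ln\big(\mu-V(x)\big).$$

Up to $o(1)$, the term $R$ comes from the small loops of sites 0 and 1. Their values of $\sigma$ lie in a fixed compact subset of $(0,\infty)$. So $C_2$ is independent of the chosen subinterval, once $\varepsilon$ is small.

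On $(x_-,0)$, the function $H$ increases from $-\infty$. Choose $x_1<x_2$ there with $H(x_2)-H(x_1)=2C_2+2$. The limit of $\varepsilon\,\Xi(e^{-c'/\varepsilon})$ is strictly increasing in $c'$ and vanishes at $c$. Hence some $\beta$ of exponent $c$ satisfies

$$\Xi(\beta)=H(x_1)+C_2+1 .$$

The bracket in (11) is now positive near $x_1$ and negative near $x_2$, and every step has size $O(\varepsilon)$. Therefore $[x_1,x_2]$ is invariant. Site 0 performs a $1^s$ MMO, with large loops separated by $(kT+o(1))/\varepsilon$. Together with (10) and $k>2/\eta$, this gives the first two conclusions.

### D. Completion of the proof

To obtain initial data, prescribe a history for $t<0$. Drive the sites $j\ge1$ by $g_1=0$ and $g_2=1$, and let them enter several loops in the past with $|p|<\lambda_j$. Let site 0 be driven by site 1 and enter at a later negative time, with $|p|<\beta$ and $x\in(x_1,x_2)$. At $t=0$, put the pockets in the interior of their rectangles.

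By transversality at the entry lines, the resulting states contain a nonempty open set. Lemma 4 transfers the conclusions to the PDE, as in Sec. V. The pockets and necks have negligible area.

The kinetics alone correspond to $g_1=0$ and $g_2=-\mu$. By Lemma 3, large loops map the entry segment into itself, so there is a large periodic orbit. Lins, de Melo, and Pugh [18] proved that the system

$$\dot\xi=y-(a_1\xi+a_2\xi^2+a_3\xi^3),\qquad \dot y=-\xi$$

has exactly one closed orbit when $a_1a_3<0$. After a translation and rescaling, this applies here, since $f'(a)<0$. ∎

**Remark.** One kinetic variable is not enough. A scalar autonomous reaction–diffusion equation with zero flux is a gradient flow, so bounded solutions satisfy $\int_1^\infty\|u_t\|_{L^2}^2\,dt<\infty$. The variation of any trace over time intervals of fixed length then tends to zero. The minimal number of variables is therefore exactly two.

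## VII. Conclusions and discussion

Mixed-amplitude chimeras are permanent states of the van der Pol chain and of the van der Pol PDE on suitable planar domains. There is no bound on their amplitude ratio, their frequency ratio, or the number of small loops in the MMO. In the regime studied here, the regular firing of the coherent region comes from the resonance (8). This supports the suggestion in Ref. [3] that a resonance is responsible.

The two theorems rest on different mechanisms. In Theorem 1, the forced oscillator is itself multistable, and weak diffusion preserves any arrangement of its states. In Theorem 2, the kinetics have neither sustained SAOs nor MMOs, and diffusion creates both. The SAO–MMO pairs of Ref. [5] are a precedent for this at the level of two coupled ODEs.

The results have three limits.

- They do not cover the continuum equation on an interval, or the parameter values simulated in Ref. [3]. Our forcing and the couplings between oscillating sites are exponentially small in $1/\varepsilon$.
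- The PDE results depend on the shape of the domain, although the kinetics and diffusivities are the same at every point. In Theorem 2, the different frequencies come from pockets of different sizes.
- The chaos in Theorem 1 is a bounded fluctuation of the passage times. Positive entropy does not imply that typical orbits are chaotic.

## VIII. Some open questions

First, does (1) have mixed-amplitude chimeras on an interval? There are no necks to stop trigger waves there, so a proof must find another way to confine the large loops.

Second, can the unforced uniform chain support them? Lemma 3 reduces the exponentially weakly coupled chain to a rule for passage times, as long as no $\sigma$ is too close to zero. This may make the question accessible.

Third, do the attractors of Theorem 1 carry physical measures whose number of positive Lyapunov exponents is proportional to $|\mathcal S|$?

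## Appendix: Proof of Lemma 2

We use two standard results.

*Fenichel's theorem* [19]. Take a compact piece of a branch $u=h(v)$ on which $f'\ne0$. In a neighborhood independent of $\varepsilon$, there are a locally invariant curve $u=h^\varepsilon(v)=h(v)+O(\varepsilon)$ and a function $\hat v(u,v)$ that tends to $v$ in $C^1$. Along any free solution in the neighborhood, the base point $(\hat u,\hat v)=(h^\varepsilon(\hat v),\hat v)$ is also a free solution. The distance between the two decays at a fixed exponential rate, forward in time for $h_\pm$ and backward in time for $h_0$.

*Passage of a regular fold* [20]. Solutions that follow $h_-$ to $(-2,\frac43)$ leave along the fast fiber to $h_+$, with a delay that vanishes in slow time.

**The repelling branch.** Fix a small $p_*>0$. While $|p|\le p_*$ and $v\le1/8$, the free loop stays, for $t\ge L$, in the Fenichel neighborhood of $h_0$. There $|p|$ increases. Integrate $\dot p=-\Phi'(u)p$, and compare with the base point. For $t-L$ of order $1/\varepsilon$,

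$$
\ln\Big|\frac{p(t)}{p(L)}\Big|=\frac{B(\hat v(t))}{\varepsilon}+\int_L^t\big[\Phi'(\hat u)-\Phi'(u)\big]dt'+o(1), \tag{A1}
$$

where

$$B(z)=\int_{\Phi(U(L))}^{z}\frac{\Phi'(h_0^\varepsilon)}{h_0^\varepsilon-a_*}\,dv .$$

The $o(1)$ accounts for the e.s. distance between the solution and its base point at time $L$. By Lemma 1, $B\to I_0-c_0$ in $C^1$.

In the integral in (A1), we have $|u-\hat u|\le Ce^{-\gamma(t-t')}$. The function $\Phi'-f'$ is $O(\sqrt\varepsilon)$, with derivative $O(\varepsilon^{-1/2})$. So replacing $\Phi'$ by $f'$ changes the integral by $O(\sqrt\varepsilon\,|\ln\varepsilon|)$, and the integral is bounded.

Since $|p(L)|$ has exponent $c-c_0$, (A1) shows that $|p|$ reaches $p_*$ at a time $t_J$ and a height $v_J\to v_c$. Recentered at $t_J$, the solution converges on bounded time intervals to a solution of $\dot u=v_c-f(u)$. This limit depends only on $c$, $p_*$, and the sign. By dominated convergence, the integral in (A1) at $t=t_J$ has the same limit for $\zeta$ and $\zeta'$.

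Parametrize the section $p=\pm p_*$ by $v$. On it, $\hat v\to v$ in $C^1$. Suppose that $\ln(\zeta'/\zeta)$ is bounded, and subtract the two copies of (A1). This gives

$$
v_J'-v_J=-\varepsilon\,\frac{\ln(\zeta'/\zeta)+o(1)}{2+h_0(v_c)} . \tag{A2}
$$

The base points move with $d\hat v/dt=\varepsilon(a_*-h_0^\varepsilon)$, so

$$
t_J'-t_J=-\frac{v_J'-v_J}{\varepsilon h_0(v_c)}+o(1). \tag{A3}
$$

**The attracting branches.** A fixed time after $t_J$, the solution is in the Fenichel neighborhood of $h_\pm$. The height of its base point is a function $\psi(v_J)$, which tends to the identity in $C^1$.

Fix a level $v^\dagger$ further along this branch. Take $v_{\rm in}<v^\dagger<v_c$ for the $+$ loop, and $v^\dagger=1$ for the $-$ loop. The time from $t_J$ to this level is

$$\frac1\varepsilon\int_{\psi(v_J)}^{v^\dagger}\frac{dv}{a_*-h_\pm^\varepsilon}+\text{const}+o(1).$$

For the two loops, these times differ by

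$$\frac{v_J'-v_J}{\varepsilon h_\pm(v_c)}+o(1). \tag{A4}$$

From this level on, the solutions follow attracting branches and, for the $-$ loop, pass the regular fold. They reach $u=U(-L)$ transversally, with speed of order $\varepsilon$. This proves (a).

The two loops meet $v=v^\dagger$ at e.s. close points. On the remaining part, $\int\max\{-f',0\}\,dt=o(1/\varepsilon)$. By (5), they stay e.s. close up to a time shift, so their remaining travel times agree up to an e.s. error. Adding (A3) and (A4) and inserting (A2) proves (b).

Finally, let $\zeta'/\zeta\to1$. Then all these time shifts are $o(1)$. On bounded intervals around $t_J$, both loops converge to the same fast solution. Elsewhere before the level $v^\dagger$, they lie within $Ce^{-\gamma|t-t_J|}$ of base orbits that differ by an $o(1)$ time shift. After that level, they are e.s. close up to an $o(1)$ time shift. Velocities are bounded, so (c) follows. ∎
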